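\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\renewcommand{\P}{\mathcal P}

\title{\textsf{A Short Proof of Ancona's Theorem\\
on Positive Harmonic Functions in Cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\footnotesize A theorem of A.~Ancona, which answers a
question of A.~Eremenko, says that in any connected open cone of $\R^d$ the
positive harmonic functions with zero boundary values form a single ray. The
original proof goes through the Martin boundary. We give an elementary proof.
By Kelvin's transformation and the maximum principle, the nonnegative harmonic
functions with zero boundary values are preserved both by a normalized dilation
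$T$ and by $I-T$. Expanding $(T+(I-T))^n$ and using the variance of the binomial
law, one finds that they are homogeneous. The argument also applies to cylinders
carrying an elliptic operator which need not be symmetric.}

\section{Introduction. Main result.}

Let $\Sigma$ be a nonempty connected open subset of the unit sphere $S$ of $\R^d$,
$d\ge2$, and let $\C=\{r\omega\,;\ r>0,\ \omega\in\Sigma\}$ be the cone over
$\Sigma$. Eremenko's question was whether a positive harmonic function in $\C$ with
zero boundary values is determined up to a constant factor. Ancona \cite{An} showed
that it is, with no assumption on $\Sigma$. Our purpose is to prove his theorem by
elementary means.

Since $\Sigma$ may be irregular for the Dirichlet problem, boundary values are
taken in the weak sense of \cite{An}. A function $h$ in $\C$ \emph{vanishes on
$\partial\C$} if it is bounded near each point of $\partial\C$, and if $h(x)\to0$ as
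$x\to\xi$ for all $\xi\in\partial\C$ outside a polar set. We write $\P$ for the set
of nonnegative harmonic functions in $\C$ which vanish on $\partial\C$.

Let $\Delta_S$ and $\sigma$ be the Laplacian and the surface measure of $S$, and let
$\lambda_1\ge0$ be the first Dirichlet eigenvalue of $-\Delta_S$ in $\Sigma$. Its
eigenspace in $H^1_0(\Sigma)$ is spanned by a strictly positive function
$\varphi_0$. Put
\[
\kappa=\frac{d-2}{2},\qquad \alpha=-\kappa+\sqrt{\kappa^2+\lambda_1},
\]
so that $\alpha\ge0$ and $\alpha^2+(d-2)\alpha=\lambda_1$.

\begin{theorem}[Ancona]\label{main}
The set $\P$ consists of the functions $h(r\omega)=c\,r^\alpha\varphi_0(\omega)$,
where $c\ge0$ is a constant.
\end{theorem}

That these functions belong to $\P$ is classical. They are harmonic by the choice
of $\alpha$, and $\varphi_0$ is bounded and tends to $0$ at the regular points of
$\partial\Sigma$, hence outside a polar subset of $S$ (see \cite[Ch.~8]{GT},
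\cite[Ch.~6]{AG}). The cone over such a set, with the vertex added, is polar in
$\R^d$. The content of the theorem is that $\P$ has no other element.

For NTA and John bases the result is due to Kuran \cite{Ku} and Hirata \cite{Hi}.
They use boundary Harnack inequalities, which fail for a general $\Sigma$. The only
earlier proof we know in the general case is that of \cite{An}. There, heat kernels
give inequalities for the Green function of $\R\times\Sigma$, and these show that
the minimal Martin functions at infinity have separated variables. Minimal thinness
is used to locate the Martin measure of $h$, and an estimate for the Green operator
of $\Sigma$ then excludes all exponents but $\alpha$.

None of these tools is needed in section~\ref{proof}. For $0<\theta<1$ set
\begin{equation}\label{T}
Th(x)=\theta^{\kappa}h(\theta x).
\end{equation}
One application of the maximum principle gives $0\le Th\le h$ for $h\in\P$, so both
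$T$ and $I-T$ act on $\P$. Green's formula shows that $T$ multiplies the mean of $h$
against $\varphi_0$ by $q=\theta^{\kappa+\alpha}$. The binomial formula therefore
splits $h$ into nonnegative pieces whose means follow a binomial law, and the
concentration of this law gives $Th=qh$.

Each of these ideas has a history. The inequality $Th\le h$ was obtained for Martin
functions at infinity in \cite[Proposition~2.4]{An}, where a link with Kelvin's
transformation is also pointed out. Our direct proof is the usual comparison of the
method of moving planes or spheres (see \cite{GNN}, \cite{LZhu}). The idea of
iterating a monotonicity property inside a class of positive solutions was used by
Lin and Zhang \cite{LZ}, who deduce from the Li--Yau inequality that positive
ancient solutions of the heat equation are completely monotone in $-t$. Means
against the first eigenfunction are a standard device of Phragm\'en--Lindel\"of
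theory. The binomial computation is that of Bernstein's proof of the Weierstrass
theorem and of Hausdorff's moment theorem \cite[Ch.~VII]{Fe}. What we add is the
observation that, put together, they prove Theorem~\ref{main}.

In section~\ref{cyl} the same argument yields the extension to cylinders given in
\cite[Theorems 2.13 and 7.2]{An}. We do not address the results of \cite{An} on the
structure of the Martin boundary.

\section{Proof of Theorem \ref{main}.}\label{proof}

\subsection{\normalsize Preliminary remarks}

We use two textbook properties of polar sets.

\begin{itemize}
\item[(P1)] If $w$ is harmonic and bounded above in a bounded open set
$D\subset\R^d$, and if $\limsup_{x\to\xi}w(x)\le0$ for all $\xi\in\partial D$
outside a polar set, then $w\le0$ in $D$ \cite[Ch.~5]{AG}.
\item[(P2)] A compact polar set $E$ has zero capacity: for each $\varepsilon>0$
there is $\zeta\in C_c^\infty(\R^d)$ with $0\le\zeta\le1$, $\zeta=1$ near $E$ and
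$\|\zeta\|_{H^1}\le\varepsilon$ \cite[Chs.~2 and 10]{HKM}.
\end{itemize}

By compactness, each $h\in\P$ is bounded on the bounded subsets of $\C$. It is also
clear that a harmonic function lying between $0$ and an element of $\P$ belongs
to~$\P$.

\subsection{\normalsize An inequality given by Kelvin's transformation}

\begin{lemma}\label{kelvin}
Let $0<\theta<1$ and let $T$ be given by \eqref{T}. If $h\in\P$, then $Th\in\P$ and
$h-Th\in\P$.
\end{lemma}

\begin{proof}
For $R>0$, the Kelvin transform
\[
h^*(x)=(R/|x|)^{d-2}\,h(R^2x/|x|^2)
\]
is nonnegative and harmonic in $\C$, and equals $h$ on $\C\cap\{|x|=R\}$. Since
$h-h^*\le h$, (P1) applies to $h-h^*$ in $D=\C\cap\{|x|<R\}$. Thus $h\le h^*$
in~$D$.

Given $y\in\C$, take $R=\sqrt\theta\,|y|$. Then $\theta y\in D$ and
$h^*(\theta y)=\theta^{-\kappa}h(y)$, so $Th(y)\le h(y)$. The harmonic functions
$Th$ and $h-Th$ therefore lie between $0$ and $h$.
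\end{proof}

\subsection{\normalsize Means against the first eigenfunction}

For a function $g$ in $\C$ and $r>0$, set
\[
m_r(g)=\int_\Sigma g(r\omega)\,\varphi_0(\omega)\,d\sigma(\omega).
\]
We compute $m_r(h)$ for $h\in\P$ by Green's formula. The next lemma is a routine
truncation argument, whose role is to justify this formula when $\Sigma$ is
irregular.

\begin{lemma}\label{sob}
If $h\in\P$ and $\chi\in C_c^\infty(\R)$, the function
$h_\chi(\omega)=\int_\R\chi(t)\,h(e^t\omega)\,dt$ belongs to $H^1_0(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\rho(x)=\chi(\log|x|)$, and let $K$ be the support of $\rho$. For
$0<\varepsilon<1$, the set of points of $K\cap\partial\C$ at which
$\limsup h\ge\varepsilon$ is compact and polar. Choose $\zeta$ for this set by (P2),
and put
\[
\eta=\rho\,(1-\zeta),\qquad w=(h-\varepsilon)^+,\qquad v_\varepsilon=\eta w .
\]
Near each point of $\partial\C$ one of the factors $\eta$, $w$ is zero. So
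$v_\varepsilon$ is Lipschitz, with compact support in $\C\cap K$. Testing
$\Delta h=0$ against $\eta^2w$ gives $\int\nabla w\cdot\nabla(\eta^2w)=0$, that is
\begin{equation}\label{cacc}
\int_\C|\nabla v_\varepsilon|^2=\int_\C w^2\,|\nabla\eta|^2 .
\end{equation}
As $h$ is bounded in $\C\cap K$, the right side stays bounded when
$\varepsilon\to0$. Moreover $|\rho h-v_\varepsilon|\le|\rho|(\varepsilon+\zeta h)$,
so $v_\varepsilon\to\rho h$ in $L^2(\C)$. Hence the functions
$\omega\mapsto\int v_\varepsilon(e^t\omega)\,dt$ form a bounded family in
$H^1_0(\Sigma)$ and converge to $h_\chi$ in $L^2(\Sigma)$. The lemma follows by weak
compactness.
\end{proof}

\begin{lemma}\label{mean}
If $h\in\P$, then $m_r(h)=r^\alpha m_1(h)$ for all $r>0$.
\end{lemma}

\begin{proof}
The function $u(t,\omega)=h(e^t\omega)$ solves $u_{tt}+(d-2)u_t+\Delta_Su=0$, so
$-\Delta_Sh_\chi=h_{\chi''-(d-2)\chi'}$ for $\chi\in C_c^\infty(\R)$. Since $h_\chi$
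and $\varphi_0$ both belong to $H^1_0(\Sigma)$,
\[
\int_\Sigma h_{\chi''-(d-2)\chi'}\,\varphi_0\,d\sigma
=\int_\Sigma\nabla h_\chi\cdot\nabla\varphi_0\,d\sigma
=\lambda_1\int_\Sigma h_\chi\,\varphi_0\,d\sigma .
\]
This says that the continuous function $m(t)=m_{e^t}(h)$ satisfies
$m''+(d-2)m'=\lambda_1m$ in the sense of distributions. One solution is
$e^{\alpha t}$. A second is $e^{(2-d-\alpha)t}$, or $t$ when $d=2$ and $\alpha=0$,
and it is unbounded as $t\to-\infty$. Since $h$ is bounded near the vertex,
$m(t)=m(0)e^{\alpha t}$.
\end{proof}

\subsection{\normalsize End of the proof}\label{end}

Let $h\in\P$, $r>0$ and $0<\theta<1$, and put $q=\theta^{\kappa+\alpha}\in(0,1]$. By
Lemma~\ref{mean},
\begin{equation}\label{eig}
m_r(Tg)=q\,m_r(g),\qquad m_r(g-Tg)=(1-q)\,m_r(g)\qquad(g\in\P).
\end{equation}
For $n\ge1$ and $0\le k\le n$, consider the polynomials
$b_k(X)=\binom nkX^k(1-X)^{n-k}$. They satisfy the familiar identities
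\[
\sum_k b_k(X)=1,\qquad \sum_k\frac kn\,b_k(X)=X,\qquad
\sum_k\Big(\frac kn-X\Big)^2b_k(X)=\frac{X(1-X)}{n}.
\]
By Lemma~\ref{kelvin} the functions $g_k=b_k(T)h$ belong to $\P$, and in particular
are nonnegative. By \eqref{eig}, $m_r(g_k)=b_k(q)\,m_r(h)$. The first two identities
give
\[
Th-qh=\sum_k\Big(\frac kn-q\Big)g_k .
\]
Hence, by the Cauchy--Schwarz inequality and the third identity,
\[
m_r\big(|Th-qh|\big)\le m_r(h)\sum_k\Big|\frac kn-q\Big|\,b_k(q)
\le m_r(h)\,\sqrt{\frac{q(1-q)}{n}} .
\]
Let $n\to\infty$. Since $\varphi_0>0$ and $r$ is arbitrary, $Th=qh$ in $\C$. In
other words, $h(\theta x)=\theta^\alpha h(x)$ for all $x\in\C$ and $0<\theta<1$.

Thus $h(r\omega)=r^\alpha\psi(\omega)$, where $\psi\ge0$ and
$\Delta_S\psi+\lambda_1\psi=0$. By Lemma~\ref{sob}, $\psi\in H^1_0(\Sigma)$. So
$\psi=c\,\varphi_0$ with $c\ge0$, and Theorem~\ref{main} is proved. \qed

\section{Extension to cylinders.}\label{cyl}

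Now let $\Sigma$ be a relatively compact region, with nonpolar complement, in a
connected Riemannian manifold $M$. In $\R\times\Sigma$ we consider
\[
L=\partial_t^2+b\,\partial_t+L_M,\qquad
L_M=\operatorname{div}(A\nabla\,\cdot\,)+B\cdot\nabla+\gamma .
\]
Here $b$ is a real constant, and $A$, $B$, $\gamma$ are bounded and measurable on
$M$, with $A$ uniformly elliptic and $\gamma\le0$. Solutions are continuous weak
solutions, and vanishing on $\R\times\partial\Sigma$ is defined as before.

We take for granted the basic theory of such operators (\cite{St},
\cite[Ch.~8]{GT}): the weak maximum principle and the solvability of the Dirichlet
problem in $H^1$ on bounded cylinders, and interior H\"older estimates. We also use
the principal eigenvalue $\lambda_1>0$ of $-L_M$ in $\Sigma$, given by
Krein--Rutman theory. Its eigenspace in $H^1_0(\Sigma)$ is spanned by a function
$\varphi_0>0$ which vanishes on $\partial\Sigma$, and the adjoint operator has an
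eigenfunction $\varphi_0^*>0$ in $H^1_0(\Sigma)$ for the same eigenvalue.

\begin{theorem}[Ancona]\label{general}
Let $\alpha_-<\alpha_+$ be the roots of $X^2+bX=\lambda_1$. Every nonnegative
solution of $Lf=0$ in $\R\times\Sigma$ which vanishes on $\R\times\partial\Sigma$
has the form
\[
f(t,x)=(c_+e^{\alpha_+t}+c_-e^{\alpha_-t})\,\varphi_0(x),\qquad c_+,\,c_-\ge0 .
\]
\end{theorem}

For $M=S$, $L_M=\Delta_S$ and $b=d-2$, this describes the nonnegative harmonic
functions in $\C$ which vanish on $\partial\C\setminus\{0\}$, with no condition at
the vertex.

\begin{proof}
Replacing $f$ by $e^{bt/2}f$ and $\gamma$ by $\gamma-b^2/4$, we may assume that
$b=0$. Then $\alpha_\pm=\pm\mu$ with $\mu=\sqrt{\lambda_1}$, and $L$ commutes with
reflections in $t$. Let $\mathcal Q$ be the set of nonnegative solutions vanishing
on $\R\times\partial\Sigma$. Let $\P$ now denote the set of those which are bounded
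for $t\le0$.

\smallskip
(a) \emph{Means.} Let $u\in\mathcal Q$ and $\chi\in C_c^\infty(\R)$. We repeat the
proof of Lemma~\ref{sob} with $\rho=\chi(t)$ and $w=(u-\varepsilon)^+$. Testing
$Lu=0$ against $\eta^2w$ now gives, in place of \eqref{cacc}, Caccioppoli's
inequality
\[
\int|\nabla(\eta w)|^2\le c\int w^2\,(\eta^2+|\nabla\eta|^2),
\]
with $c$ depending only on $L$. It follows as before that
$\chi u\in H^1_0(\R\times\Sigma)$ and that
$u_\chi=\int\chi(t)u(t,\cdot)\,dt\in H^1_0(\Sigma)$. In particular $u$ is of class
$H^1$, with zero lateral data, on bounded cylinders.

Testing $-L_Mu_\chi=u_{\chi''}$ against $\varphi_0^*$ shows that
$m(t)=\int_\Sigma u(t,\cdot)\,\varphi_0^*$ satisfies $m''=\mu^2m$. So
$m(t)=m(0)e^{\mu t}$ when $u\in\P$.

\smallskip
(b) \emph{Reflection.} Let $u\in\P$, $s\in\R$ and $N=\sup_{t\le s}u$. The function
\[
u(t,x)-u(2s-t,x)-N\,(s-t)/n
\]
is a subsolution in $(s-n,s)\times\Sigma$ with nonpositive boundary data, so it is
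nonpositive. Letting $n\to\infty$, we get $u(t,x)\le u(2s-t,x)$ for $t<s$. Thus $u$
is nondecreasing in $t$. For $a>0$ and $Tu(t,x)=u(t-a,x)$, both $T$ and $I-T$
therefore act on $\P$.

By (a), the argument of subsection~\ref{end} applies with $q=e^{-\mu a}$ and with
means taken against $\varphi_0^*$. It shows that $\P$ consists of the nonnegative
multiples of $e^{\mu t}\varphi_0$.

\smallskip
(c) \emph{Separation of the two ends.} Let $f\in\mathcal Q$ and
$N=\sup_\Sigma f(0,\cdot)$. Let $g_n$ be the solution in $(-n,n)\times\Sigma$ with
data $f$ on $\{t=n\}$ and $0$ on the rest of the boundary. The maximum principle
gives $0\le g_n\le f$. Applied in each half of the cylinder, it then gives
\[
g_n\le N\quad\text{for }-n<t\le0,\qquad f-g_n\le N\quad\text{for }0\le t<n .
\]
A subsequence of $(g_n)$ converges locally uniformly to a solution $g$ with
$0\le g\le f$. By the last two bounds, $g(t,x)$ and $(f-g)(-t,x)$ both belong to
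$\P$. So $g=c_+e^{\mu t}\varphi_0$ and $f-g=c_-e^{-\mu t}\varphi_0$ by (b).
\end{proof}

\end{document}
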